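# Presentations of small reflection equation algebras in all types and at all roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finite presentation over $\mathbb Z[\epsilon]$ of the small reflection equation algebra of any simply connected semisimple group $G$, at a root of unity $\epsilon$ of any order. We first present the reflection equation algebra over $\mathbb Z[q^{\pm1}]$. We then show, for every reductive $G$, that the small quotient is cut out by $\dim G$ explicit relations, and that fewer relations never suffice.

## 1. Known and new results

The reflection equation algebra $B_q(G)$ is the quantized coordinate ring of $G$ with Majid's braided product. At a root of unity it has a finite-dimensional quotient $\mathfrak b_\epsilon(G)$, dual to the small quantum group. The best previous results known to me are these.

* Cooke and Laugwitz [CL] present $\mathfrak b_\epsilon(G)$ over $\mathbb Z[\epsilon]$ for $G=GL_n,SL_n$ and $\epsilon$ of odd order $\ell$. Their extra relations are $(u^i_j)^\ell=0$ for $i\ne j$ and, for each $k\le n$, a relation with $k^{\ell-1}$ monomials.
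* Moore [Mo] treats $GL_n$ at odd and even orders, and replaces the long relations by relations on quantum minors.
* In general type, Baseilhac, Faitg and Roche [BFR] identify $\mathfrak b_\epsilon(G)$ with the quotient of $B_\epsilon(G)$ by the augmentation ideal of the Frobenius centre. They work over $\mathbb C$, with $\ell$ odd and subject to coprimality conditions. In that range the small quantum group is factorizable, hence isomorphic to $\mathfrak b_\epsilon(G)$ as a complex algebra. Losev, Tsymbaliuk and Vu [LTV] study $B_\epsilon(G)$ and its Frobenius centre also at even orders.
* Etingof and Neshveyev [EN] present quantized coordinate rings beyond the classical types, outside a finite set of values of $q$.

This paper proves the following.

* **Theorem A** is a finite presentation of $B_q(G)$ over $\mathbb Z[q^{\pm1}]$ for every simply connected semisimple $G$. No value of $q$ is excluded.
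* **Theorem B** gives the extra relations of $\mathfrak b_\epsilon(G)$ over $\mathbb Z[\epsilon]$, for every reductive $G$ and every root of unity. It also proves that their number is minimal and gives a PBW basis.

Together they remove the restrictions on both the type and the order in the main theorem of [CL]. In types $A,B,C,D,E_6,E_7$, every extra relation says that a power of one generator equals $0$ or $1$. In types $E_8,F_4,G_2$ this holds with at most four exceptions, which are powers of explicit matrix coefficients (Corollary C).

## 2. Definitions and statements

### 2.1. Quantum groups

Let $G$ be a connected complex reductive group. Write $X$ for its weight lattice, $X_+$ for the dominant weights, $\Phi_+$ for the positive roots, $\alpha_1,\dots,\alpha_r$ for the simple roots, $Q$ for the root lattice and $W$ for the Weyl group. Fix a positive definite $W$-invariant rational form on $X$ for which the short roots of each simple factor have square length $2$. Put $\mathcal A=\mathbb Z[q^{\pm1}]$ and $q_\beta=q^{(\beta,\beta)/2}$. We write $x\doteq y$ if $x=\pm q^ay$ for some $a$.

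Let $\dot U$ and $U^\pm$ be Lusztig's $\mathcal A$-forms [L2], with coproduct
$$E_i\mapsto E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad F_i\mapsto F_i\otimes K_{-\alpha_i}+1\otimes F_i .$$
Here $K_\nu$ acts on weight $\mu$ by $q^{(\nu,\mu)}$. Our $q$ corresponds to $q^{-1}$ in [CL].

A *module* is a $\dot U$-module with a finite $\mathcal A$-basis of weight vectors. Let $V(\lambda)$ be the Weyl module, and put $V^-(\mu)=V(-w_0\mu)$. For $\gamma\in W\lambda$, let $v_\gamma\in V(\lambda)$ be the canonical basis vector of weight $\gamma$. Let $v^*_\gamma$ be the dual vector, of weight $-\gamma$.

We use the following standard facts.

**(Q1)** ([L1, Thm 6.7], [L2, §23.2], [Ja, Ch. 8].) A reduced word for $w_0$ gives root vectors $E_\beta,F_\beta$, and each such pair satisfies the relations of $U_{q_\beta}(\mathfrak{sl}_2)$. The ordered divided-power monomials $F^{(\mathbf a)},E^{(\mathbf b)}$, for $\mathbf a,\mathbf b\in\mathbb N^{\Phi_+}$, are bases of $U^-,U^+$. The elements $F^{(\mathbf a)}1_\mu E^{(\mathbf b)}$ are a basis of $\dot U$. Under Drinfeld's pairing, the basis dual to the $F^{(\mathbf a)}$ consists, up to $\doteq$, of the ordered monomials $\prod_\beta((q_\beta-q_\beta^{-1})E_\beta)^{a_\beta}$. The same holds with $E$ and $F$ exchanged.

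**(Q2)** ([L2, Ch. 32], [Ja, Chs. 7–8].) After adjoining a root of $q$, modules have a braiding $\hat R=\mathrm{flip}\circ R$, where $R(m\otimes n)=q^{-(\operatorname{wt}m,\operatorname{wt}n)}\Theta(m\otimes n)$ and $\Theta$ is an ordered product
$$\Theta=\prod_{\beta\in\Phi_+}\Big(1+\sum_{a\ge1}\theta_{\beta,a}E_\beta^{(a)}\otimes F_\beta^{(a)}\Big),\qquad \theta_{\beta,a}\doteq\prod_{s=1}^a(q_\beta^s-q_\beta^{-s}).$$

**(Q3)** ([L2, §23.3].) The vector $v_{-\mu}\otimes v_\lambda$ generates $V^-(\mu)\otimes V(\lambda)$. Suppose $m\in M$ has weight $\lambda-\mu$, is killed by $E_i^{(a)}$ for $a>\langle\mu,\alpha_i^\vee\rangle$, and is killed by $F_i^{(a)}$ for $a>\langle\lambda,\alpha_i^\vee\rangle$. Then a unique module map $V^-(\mu)\otimes V(\lambda)\to M$ sends $v_{-\mu}\otimes v_\lambda$ to $m$.

**(Q4)** ([L2, 27.1.7, §27.3].) Tensor products of Weyl modules have canonical $\mathcal A$-bases, independent of bracketing. The *Cartan embedding* $V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ sends canonical basis vectors to canonical basis vectors. So does its tensor product with identity maps, by the uniqueness in [L2, 27.3.2]. In particular it is $\mathcal A$-split and sends $v_{w(\lambda+\mu)}$ to $v_{w\lambda}\otimes v_{w\mu}$.

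### 2.2. The reflection equation algebra

Let $\mathcal O\subset\operatorname{Hom}_{\mathcal A}(\dot U,\mathcal A)$ be the span of the matrix coefficients $c_{f,v}(u)=f(uv)$ of modules. Its product is $c_{f,v}c_{g,w}=c_{f\otimes g,v\otimes w}$. It is $Q$-graded by $\deg c_{f,v}=\operatorname{wt}f+\operatorname{wt}v$.

By (Q3), $\mathcal O=\bigoplus_{\zeta\in X}\mathcal O_\zeta$, where $\mathcal O_\zeta$ is the directed union of the spaces
$$\mathcal O(\mu,\lambda)=\{c_{f,\,v_{-\mu}\otimes v_\lambda}\}\cong(V^-(\mu)\otimes V(\lambda))^*,\qquad\lambda-\mu=\zeta .$$
Since $v_{-\mu}\otimes v_\lambda$ is a generator, $\mathcal O\otimes\Bbbk$ embeds in $\operatorname{Hom}_{\mathcal A}(\dot U,\Bbbk)$ for every commutative $\mathcal A$-algebra $\Bbbk$.

The algebra $B=B_q(G)$ is $\mathcal O$ with the braided product of [Ma, §7.4] and [CL, §2]:
$$c_{f,v}*c_{g,w}=\sum c_{(f\otimes R^{(2)}g)\circ R,\ R^{(1)}v\otimes w}.\tag{1}$$
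Fractional powers of $q$ cancel here, because $(X,Q)\subset\mathbb Z$. For $W$-conjugate weights $\gamma,\delta$, define the *minor* $\Delta_{\gamma,\delta}=c_{v^*_\gamma,v_\delta}$. For $\lambda\in X_+$, put $D_\lambda=\Delta_{\lambda,\lambda}$.

### 2.3. The presentation of $B_q(G)$

Assume in this subsection that $G$ is simply connected and semisimple. Put $V_i=V(\omega_i)$ and $V_{i^*}=V^-(\omega_i)$. For a word $\mathbf i=i_1\cdots i_s$, put $V_{\mathbf i}=V_{i_1}\otimes\dots\otimes V_{i_s}$. Let $C_{\mathbf i}\subset V_{\mathbf i}$ be the image of $V(\omega_{i_1}+\dots+\omega_{i_s})$ under the Cartan embedding.

Let $L_i$ be a matrix of noncommuting indeterminates acting on $V_i$. Define matrices $L_{\mathbf i}$ on $V_{\mathbf i}$ by
$$L_\emptyset=1,\qquad L_{\mathbf{ij}}=R^{-1}(L_{\mathbf i})_1\,R\,(L_{\mathbf j})_2 .$$
The consistency of this rule is checked in §3.

Fact (Q3) provides two families of module maps.

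* The pairing $e_i:V_{i^*}\otimes V_i\to\mathcal A$ sends $v_{-\omega_i}\otimes v_{\omega_i}$ to $1$.
* For a canonical basis vector $p\in V_k$, put $\mu=\sum_j\max\{a:E_j^{(a)}p\neq0\}\,\omega_j$ and $\lambda=\mu+\operatorname{wt}p$. Choose words with $C_{\mathbf j}\cong V^-(\mu)$ and $C_{\mathbf i}\cong V(\lambda)$. The map $\pi_p:C_{\mathbf j}\otimes C_{\mathbf i}\to V_k$ sends $v_{-\mu}\otimes v_\lambda$ to $p$.

**Theorem A.** *Sending $f(L_iv)$ to $c_{f,v}$ identifies $B_q(G)$ with the $\mathcal A$-algebra generated by the entries of $L_1,\dots,L_r$, subject to the following relations.*

* **(R1)** $R_{21}(L_i)_1R(L_j)_2=(L_j)_2R_{21}(L_i)_1R$ *for all $i,j$. Equivalently, $\hat RL_{ij}=L_{ji}\hat R$.*
* **(R2)** $f(L_{ij}m)=0$ *for all $m\in C_{ij}$ and $f\in C_{ij}^\perp$.*
* **(R3)** $e_iL_{i^*i}=e_i$ *for all $i$.*
* **(R4)** $\tilde f(L_{\mathbf{ji}}m)=f(L_k\pi_pm)$ *for every canonical basis vector $p$ of every $V_k$. Here $m\in C_{\mathbf j}\otimes C_{\mathbf i}$, $f\in V_k^*$, and $\tilde f\in V_{\mathbf{ji}}^*$ extends $f\pi_p$.*

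*Over a commutative $\mathcal A$-algebra in which $q^{2a}-1$ is invertible for $1\le a\le6$, it suffices to impose (R4) for the $r$ vectors $p=F_jv_{\omega_j}$. All relations then have degree at most $4$.*

The relations span a finitely generated $\mathcal A$-module, so the presentation is finite. We do not claim that this list is irredundant.

### 2.4. The small algebra

Let $G$ again be reductive, and let $\epsilon\in\mathbb C$ be any root of unity. Put $\Bbbk=\mathbb Z[\epsilon]$ and $B_\epsilon=B\otimes_{\mathcal A}\Bbbk$. Let $\ell$ be the order of $\epsilon^2$, let $\ell_\beta$ be the order of $\epsilon^{(\beta,\beta)}$, and put $\ell_i=\ell_{\alpha_i}$. Fix a subgroup $\Lambda$ of finite index in the $W$-stable lattice
$$X^*=\{\lambda\in X:\ \ell_i\text{ divides }\langle\lambda,\alpha_i^\vee\rangle\text{ for all }i\}=\{\lambda\in X:\epsilon^{2(\lambda,Q)}=1\}.$$

Write $|\mathbf b|=\sum b_\beta\beta$, and consider the basis
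$$P(\mathbf a,\mu,\mathbf b)=q^{(\mu,|\mathbf b|)}F^{(\mathbf a)}1_\mu E^{(\mathbf b)}$$
of $\dot U$. Let $[\mathbf a,\mu,\mathbf b]$ be the dual linear forms. The *small quantum group* $\mathfrak u_\Lambda$ is the $\Bbbk$-span of the formal sums
$$\sum_{\mu\in\xi}P(\mathbf a,\mu,\mathbf b),\qquad \xi\in X/\Lambda,\quad a_\beta,b_\beta<\ell_\beta .$$
Matrix coefficients can be evaluated on these sums. Let $I\subset B_\epsilon$ be the annihilator of $\mathfrak u_\Lambda$, and define $\mathfrak b_\Lambda=B_\epsilon/I$.

If $\epsilon^{(\Lambda,Q)}=1$, then $\mathfrak u_\Lambda\otimes\mathbb C$ is Lusztig's finite-dimensional Hopf algebra [L1], with the functions on $X/\Lambda$ as its Cartan part. For $\epsilon$ of odd order, $\Lambda=\ell X$ and $G=GL_n$ or $SL_n$, the algebra $\mathfrak b_\Lambda$ is the integral small reflection equation algebra of [CL]; see [CL, §3.3]. Allowing other $\Lambda$ accommodates the different conventions at even order. The factor $q^{(\mu,|\mathbf b|)}$ amounts to using the generators $K_\beta E_\beta$, as in [AG].

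For $\beta\in\Phi_+$, let $m(\beta)$ be the least $i$ such that $\alpha_i$ occurs in $\beta$. Call $\delta\in X$ *adapted to $\beta$* if

1. $\langle\delta,\beta^\vee\rangle=1$ and $\ell_\beta\delta\in X^*$;
2. every $\alpha\in\Phi_+$ with $(\alpha,\delta)<0$ satisfies $(\alpha,\delta-\beta)\ge0$ and $m(\alpha)<m(\beta)$.

Condition 2 is vacuous for dominant $\delta$. For each $\beta\in\Phi_+$, choose $x^\pm_\beta\in B$ in either of two ways. Below, $\mathbf e_\beta\in\mathbb N^{\Phi_+}$ is the unit vector.

* **(I)** $x_\beta^-=[\mathbf e_\beta,\lambda,0]$ and $x^+_\beta=[0,\lambda,\mathbf e_\beta]$, where each $\langle\lambda,\alpha_i^\vee\rangle$ is at least the coefficient of $\alpha_i$ in $\beta$. These lie in $B$ by Lemma 4, so this choice is always available.
* **(II)** $x^-_\beta=\Delta_{\delta-\beta,\delta}$ and $x^+_\beta=\Delta_{\delta,\delta-\beta}$, where $\delta$ is adapted to $\beta$.

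Finally, choose a basis $\lambda_1,\dots,\lambda_n$ of $\Lambda$ consisting of dominant weights. To obtain one, extend a primitive strictly dominant vector to a basis, and add large multiples of it to the other basis vectors.

**Theorem B.** *For every $G$, $\epsilon$ and $\Lambda$ as above:*

1. *$I$ is the two-sided ideal of $B_\epsilon$ generated by the $\dim G$ elements*
$$(x_\beta^-)^{*\ell_\beta},\quad (x_\beta^+)^{*\ell_\beta}\quad(\beta\in\Phi_+),\qquad D_{\lambda_j}-1\quad(1\le j\le n).$$
2. *$\mathfrak b_\Lambda=\operatorname{Hom}_\Bbbk(\mathfrak u_\Lambda,\Bbbk)$ is free of rank $|X/\Lambda|\prod_\beta\ell_\beta^2$. With choice (I), and the orders of Lemma 4, it has the basis*
$$\prod_\beta(x^-_\beta)^{*a_\beta}*\prod_\beta(x^+_\beta)^{*b_\beta}*D_\mu ,$$
*where $0\le a_\beta,b_\beta<\ell_\beta$ and $\mu$ runs over dominant representatives of $X/\Lambda$.*
3. *$I$ cannot be generated as a two-sided ideal by fewer than $\dim G$ elements, even over $\mathbb C$.*

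**Corollary C.** *Let $G$ be simply connected and semisimple, and let $\Lambda=\bigoplus_i n_i\mathbb Z\omega_i$, where $n_i$ is a positive multiple of $\ell_i$. Unless $\beta$ is a dominant root of a factor $E_8$, $F_4$ or $G_2$, some fundamental weight $\omega=\omega_{i(\beta)}$ is adapted to $\beta$. The $\mathbb Z[\epsilon]$-algebra $\mathfrak b_\Lambda$ is presented by (R1)–(R4) and*
$$\Delta_{\omega_i,\omega_i}^{*n_i}=1,\qquad \Delta_{\omega-\beta,\omega}^{*\ell_\beta}=\Delta_{\omega,\omega-\beta}^{*\ell_\beta}=0 ,$$
*where for each excepted root the last two relations are replaced by $(x_\beta^\pm)^{*\ell_\beta}=0$ with choice (I).*

The displayed minors are single entries of the $L_i$. By (Q3), the elements of choice (I) have the form $f(L_{\mathbf i}m)$, with $\mathbf i,f,m$ independent of $\epsilon$.

**Corollary D.** *Let $G$ be $GL_n$, $SO_{2n}$ with $n\geq2$, or $Sp_{2n}$; in the last case assume $\ell$ is odd. Let $\varepsilon_1,\varepsilon_2,\dots$ be the weights of the natural module, with $\varepsilon_{2n+1-i}=-\varepsilon_i$ in the last two cases. Put $u^i_j=\Delta_{\varepsilon_i,\varepsilon_j}$, and let $\Lambda=NX$ for a positive multiple $N$ of $\ell$. Then $\mathfrak b_\Lambda$ is the quotient of $B_\epsilon$ by*
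$$(u^i_j)^{*\ell}=0\quad(i\neq j),\qquad D_{\varepsilon_1+\dots+\varepsilon_k}^{*N}=1\quad(1\le k\le n),$$
*where one takes only $i+j\le2n$ for $SO_{2n}$, and only $i+j\le 2n+1$ for $Sp_{2n}$.*

For $GL_n$, presentations by minors are due to Moore [Mo].

## 3. Proof of Theorem A

We first present $\mathcal O$ and then twist the product, following the method of [Ma, DM]. The idea of building $\mathcal O$ from two base affine spaces is classical for generic $q$; see [Jo, Ch. 9]. The following lemma lets us use it over $\mathcal A$.

Let $\mathcal T=\bigoplus_{\mathbf i}V_{\mathbf i}^*$ be the tensor algebra on $\bigoplus_iV_i^*$. Restriction to the $C_{\mathbf i}$ is a surjective algebra map $\mathcal T\to\bigoplus_{\lambda\in X_+}V(\lambda)^*$. Let $N_2$ be the quadratic part of its kernel.

**Lemma 1.** *The kernel is generated by $N_2$.*

*Proof.* For words $\mathbf h,\mathbf k$ and indices $i,j$, consider the diagonal map
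$$V_{\mathbf h}\otimes V(\omega_i+\omega_j)\otimes V_{\mathbf k}\longrightarrow V_{\mathbf hij\mathbf k}\oplus V_{\mathbf hji\mathbf k},$$
with only one summand if $i=j$. The ideal $(N_2)$ is the sum of the annihilators of the images, each taken in the dual of the target.

By (Q4), each component of this map sends the canonical basis injectively into the canonical basis. So $(N_2)$ is spanned by dual canonical basis vectors and by differences of two such vectors. Hence, for each $\lambda$, the component of $\mathcal T/(N_2)$ of multidegree $\lambda$ is a free $\mathcal A$-module.

Its rank can therefore be computed over $\mathbb C$ at $q=1$. There $N_2$ contains the commutators. Kostant's theorem (see [LT]) says that $\bigoplus_\lambda V(\lambda)^*$ is the quotient of $\operatorname{Sym}(\bigoplus V_i^*)$ by quadratic relations. So the rank equals that of $V(\lambda)^*$. A surjection between free modules of the same finite rank is an isomorphism. ∎

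Let $\mathcal F=\bigoplus_{\mathbf i}V_{\mathbf i}^*\otimes V_{\mathbf i}$ be the tensor algebra on $\bigoplus_iV_i^*\otimes V_i$. Write $t_{f,v}=f\otimes v$, and define matrices $T_{\mathbf i}$ over $\mathcal F$ by $f(T_{\mathbf i}v)=t_{f,v}$. Then $T_{\mathbf{ij}}=(T_{\mathbf i})_1(T_{\mathbf j})_2$.

Let $\mathcal N\subset\mathcal F$ be the span of the relations (R1)–(R4), with $T$ in place of $L$ and with (R1) written as $\hat RT_{ij}=T_{ji}\hat R$. Put $\tilde{\mathcal O}=\mathcal F/\mathcal{FNF}$. The relations hold for matrix coefficients, so $t_{f,v}\mapsto c_{f,v}$ defines an algebra map $\tilde{\mathcal O}\to\mathcal O$.

### Step 1. Matrices for all Weyl modules

The map $f\mapsto f\circ T_{\mathbf i}$ is an algebra homomorphism $\mathcal T\to\mathcal T\otimes\tilde{\mathcal O}$. On $C_{ij}$, the braiding is a power of $q$ times the canonical identification with $C_{ji}$. So (R1) and (R2) imply that this homomorphism sends $N_2$ into $N_2\otimes\tilde{\mathcal O}$. By Lemma 1 it descends to $\bigoplus V(\lambda)^*$.

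Thus there is a matrix $T_\lambda\in\operatorname{End}V(\lambda)\otimes\tilde{\mathcal O}$ such that $T_{\mathbf i}$ restricts to $T_\lambda$ on $C_{\mathbf i}$, for every word $\mathbf i$ of weight $\lambda$. For $M=V(\nu_1)\otimes\dots\otimes V(\nu_s)$, put
$$T_M=(T_{\nu_1})_1\cdots(T_{\nu_s})_s,\qquad\tilde c_{f,m}=f(T_Mm).$$

Call a module map $\pi:M\to M'$ between such products *admissible* if $\pi T_M=T_{M'}\pi$. In that case $\tilde c_{f,\pi m}=\tilde c_{f\pi,m}$. Admissible maps are closed under composition, tensor products and inverses.

Admissibility can be tested after the split embedding of $M'$ into some $V_{\mathbf i}$. So Cartan embeddings are admissible. Braidings, rescaled by a power of $q$ to be defined over $\mathcal A$, are admissible by (R1), the hexagon identities and naturality. The maps $e_i$ and $\pi_p$ are admissible by (R3) and (R4).

### Step 2. The map $\tilde{\mathcal O}\to\mathcal O$ is bijective

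The space $\tilde{\mathcal O}(\mu,\lambda)=\{\tilde c_{f,v_{-\mu}\otimes v_\lambda}\}$ maps bijectively onto $\mathcal O(\mu,\lambda)$, because $f\mapsto c_{f,v_{-\mu}\otimes v_\lambda}$ is injective. The admissible map
$$V^-(\mu+\omega_i)\otimes V(\omega_i+\lambda)\to V^-(\mu)\otimes V_{i^*}\otimes V_i\otimes V(\lambda)\xrightarrow{\ e_i\ }V^-(\mu)\otimes V(\lambda)$$
sends generator to generator. So $\tilde{\mathcal O}(\mu,\lambda)\subset\tilde{\mathcal O}(\mu+\omega_i,\lambda+\omega_i)$. By §2.2, the sum $\mathcal O'$ of all the $\tilde{\mathcal O}(\mu,\lambda)$ maps bijectively onto $\mathcal O$.

By (Q2), $\hat R(v_\lambda\otimes v_{-\mu'})\doteq v_{-\mu'}\otimes v_\lambda$. Two Cartan embeddings followed by an inverse braiding therefore give an admissible map with
$$v_{-\mu-\mu'}\otimes v_{\lambda+\lambda'}\longmapsto v_{-\mu}\otimes v_\lambda\otimes v_{-\mu'}\otimes v_{\lambda'} .$$
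Hence $\mathcal O'$ is a subalgebra. Since each $\pi_p$ is admissible, $\mathcal O'$ contains every generator $\tilde c_{f,p}$. So $\mathcal O'=\tilde{\mathcal O}$.

### Step 3. The shorter list

Extend scalars as in the last part of the theorem, and impose (R4) only for $p=F_jv_{\omega_j}$. The arguments above still show that $\mathcal O'$ is a subalgebra mapping bijectively onto $\mathcal O$. It remains to show that it contains the generators.

Call a vector $m$ *good* if $\tilde c_{f,m}\in\mathcal O'$ for all $f$. Good vectors are closed under linear combinations, tensor products and admissible maps. The vectors $v_{\omega_j}$, $v_{-\omega_j}$ and $F_jv_{\omega_j}$ are good. For a weight vector $m\in V_k$, (Q2) gives
$$(e_j\otimes1)(1\otimes\hat R^{-1})(v_{-\omega_j}\otimes m\otimes F_jv_{\omega_j})\doteq(q_{\alpha_j}-q_{\alpha_j}^{-1})F_jm .$$
So $F_j$ preserves the good vectors of $V_k$.

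If $F_j^{(a)}\ne0$ on $V_k$, then $a(\alpha_j,\alpha_j)/2\le\max_{\alpha\in\Phi_+}(\omega_k,\alpha)\le6$; the last bound is read off from the highest roots. So the quantum factorials that occur are invertible, and the $F_j$ generate $V_k$ from $v_{\omega_k}$. Hence every vector of $V_k$ is good.

For $p=F_jv_{\omega_j}$ we have $\mu=\omega_j$, and $\lambda=2\omega_j-\alpha_j$ is a sum of at most three fundamental weights. This gives the degree bound.

### Step 4. Twisting

Formula (1), with $t$ in place of $c$, defines a second product $*$ on $\mathcal F$. It braids $V_{\mathbf i}^*\otimes V_{\mathbf i}$ past $V_{\mathbf j}^*$, so it is associative by the hexagon identities and naturality. The map $\mathcal F\to\mathcal O$ respects both products. Using $(1\otimes S^{-1})R=R^{-1}$, formula (1) inverts to
$$T_{\mathbf{ij}}=R^{-1}(T_{\mathbf i})_1*R\,(T_{\mathbf j})_2.\tag{2}$$

So $*$ maps the tensor product of the components $\mathbf i$ and $\mathbf j$ onto the component $\mathbf{ij}$, and by comparing ranks it does so bijectively. Hence $(\mathcal F,*)$ is the free algebra on the entries of the $T_i$. If we put $L_i=T_i$, then (2) says that $L_{\mathbf i}$ is well defined and equals $T_{\mathbf i}$. Thus $\mathcal N$ is exactly the span of the relations in the theorem.

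Make $\mathcal F$ a $\dot U$-bimodule by $u\,t_{f,v}\,u'=t_{f\circ u',uv}$. For sub-bimodules $\mathcal M,\mathcal M'$, formulas (1) and (2) give $\mathcal M*\mathcal M'=\mathcal M\mathcal M'$, and this is again a sub-bimodule. The space $\mathcal N$ is a sub-bimodule, because it is defined by submodules and module maps. Therefore $\mathcal F*\mathcal N*\mathcal F=\mathcal{FNF}$. By Step 2, or Step 3 for the shorter list, this is the kernel of $\mathcal F\to B$. ∎

## 4. Proof of Theorem B

Inverting the $D_\lambda$ goes back to Joseph and Letzter [JL]. The centrality of Frobenius coefficients goes back to De Concini and Lyubashenko [DL]; see also [BFR, LTV]. Lemmas 4 and 5 are the versions of these ideas that we need over $\mathbb Z[\epsilon]$.

### 4.1. Products without correction terms

**Lemma 2.** *Let $\varphi=c_{f,v}$ and $\psi=c_{g,w}$, where $f,v,g,w$ are weight vectors.*

* *(a) If $\Theta$ fixes $v\otimes g$ and $v\otimes w$, then $\varphi*\psi=q^{-(\operatorname{wt}v,\deg\psi)}\psi\varphi$.*
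* *(b) If $\theta_{\beta,a}F_\beta^{(a)}g=0$ and $\theta_{\beta,a}\,g\circ F_\beta^{(a)}=0$ for all $\beta$ and all $a>0$, then $\varphi*\psi=q^{-(\operatorname{wt}g,\deg\varphi)}\varphi\psi$.*

*The same holds after specialization, for subquotients of specialized modules.*

*Proof.* Since $\hat R$ is a module map, the right side of (1) also equals
$$\sum c_{R^{(2)}g\otimes f,\ \hat R(R^{(1)}v\otimes w)} .$$
In case (a), both $R$-matrices in this expression act by their diagonal factors alone. In case (b), the same is true in (1). Both formulas pass to subquotients. ∎

Part (a) applies whenever $v$ is a highest weight vector. Part (b) applies whenever $g$ is supported on the highest weight space.

**Lemma 3.** *Let $\gamma,\delta$ be $W$-conjugate. Suppose no positive root has negative inner product with both. Then $\Delta_{\gamma,\delta}^{*s}\doteq\Delta_{s\gamma,s\delta}$ for all $s\ge1$.*

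*Proof.* Put $v=v_{s\delta}$, $g=v^*_\gamma$ and $w=v_\delta$. Let $\alpha\in\Phi_+$ and $a>0$. No weight of a Weyl module is longer than its extremal weights. So if $(\alpha,\delta)\ge0$, then $E_\alpha^{(a)}v=0$. Otherwise $(\alpha,\delta)<0\le(\alpha,\gamma)$, and then $F_\alpha^{(a)}w=0$ and $F^{(a)}_\alpha g=0$.

Hence every factor of $\Theta$ fixes $v\otimes g$ and $v\otimes w$. Lemma 2(a) and (Q4) give
$$\Delta_{s\gamma,s\delta}*\Delta_{\gamma,\delta}\doteq\Delta_{\gamma,\delta}\Delta_{s\gamma,s\delta}=\Delta_{(s+1)\gamma,(s+1)\delta}.$$
The claim follows by induction on $s$. ∎

### 4.2. Inverting the principal minors

Let $\mathcal G$ be the $\Bbbk$-span of all the forms $[\mathbf a,\mu,\mathbf b]$. A module has finitely many weights, so $B_\epsilon\subset\mathcal G$. Note that $D_\lambda=[0,\lambda,0]$ and $\deg[\mathbf a,\mu,\mathbf b]=|\mathbf a|-|\mathbf b|$. Define the shift
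$$\tau_\lambda[\mathbf a,\mu,\mathbf b]=[\mathbf a,\mu+\lambda,\mathbf b].$$

**Lemma 4.**

* *(a) For homogeneous $\varphi\in B_\epsilon$ and $\lambda\in X_+$, we have $\varphi*D_\lambda=\tau_\lambda\varphi$ and $D_\lambda*\varphi=\epsilon^{-2(\lambda,\deg\varphi)}\varphi*D_\lambda$.*
* *(b) If each $\langle\lambda,\alpha_i^\vee\rangle$ is at least the coefficient of $\alpha_i$ in $|\mathbf a|$, then $[\mathbf a,\lambda,0]$ and $[0,\lambda,\mathbf a]$ lie in $B$.*
* *(c) The localization $B'$ of $B_\epsilon$ at the $D_\lambda$ is identified with $\mathcal G$. Put $Y^-_\beta=[\mathbf e_\beta,0,0]$, $Y^+_\beta=[0,0,\mathbf e_\beta]$ and $D_\mu=[0,\mu,0]$ for $\mu\in X$. Then*
$$[\mathbf a,\mu,\mathbf b]\doteq\prod_\beta(Y_\beta^-)^{*a_\beta}*\prod_\beta(Y^+_\beta)^{*b_\beta}*D_\mu.\tag{3}$$
*Each of the two products is taken in a fixed order, either that of (Q1) or its opposite.*

*Proof.* We compute over $\mathcal A$ and then specialize. Let $x\in U^-$ have weight $-\nu$ and $y\in U^+$ have weight $\nu'$. The part of the coproduct of $x$ whose second factor has weight $0$ is $x\otimes K_{-\nu}$. The two extreme parts of the coproduct of $y$ are $y\otimes1$ and $K_{\nu'}\otimes y$.

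(a) These formulas give $(\varphi D_\lambda)(x1_\mu y)=q^{-(\lambda,\nu)}\varphi(x1_{\mu-\lambda}y)$. This vanishes unless $\deg\varphi=\nu-\nu'$. By Lemma 2,
$$\varphi*D_\lambda=q^{(\lambda,\deg\varphi)}\varphi D_\lambda,\qquad D_\lambda*\varphi=q^{-(\lambda,\deg\varphi)}\varphi D_\lambda .$$
This proves the commutation rule. It also gives $(\varphi*D_\lambda)(x1_\mu y)=q^{-(\lambda,\nu')}\varphi(x1_{\mu-\lambda}y)$, which in the basis $P$ reads $\varphi*D_\lambda=\tau_\lambda\varphi$.

(b) Under the hypothesis, $x\mapsto xv_\lambda$ is a bijection from the weight $-|\mathbf a|$ part of $U^-$ onto $V(\lambda)_{\lambda-|\mathbf a|}$. So $[\mathbf a,\lambda,0]=c_{f,v_\lambda}$ for some $f$. Likewise $y\mapsto S(y)v_{-\lambda}$ is bijective in weight $|\mathbf a|$. So $[0,\lambda,\mathbf a]$ has the form $u\mapsto w(S(u)v_{-\lambda})$. This is a coefficient $c_{g,w}$ of $V^-(\lambda)^*$, with $g$ supported on the highest weight space.

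(c) By (a), the $D_\lambda$ form a multiplicative set of normal non-zero-divisors. The rule $\varphi*D_\lambda^{-1}\mapsto\tau_{-\lambda}\varphi$ embeds $B'$ in $\mathcal G$. For the elements in (b), Lemma 2(b) and the coproduct formulas give
$$[\mathbf a,\lambda,0]*[0,\lambda',\mathbf b]\doteq[\mathbf a,\lambda,0]\,[0,\lambda',\mathbf b]\doteq[\mathbf a,\lambda+\lambda',\mathbf b].$$
So $B'=\mathcal G$.

A homogeneous element $\varphi=c_{f,v_\lambda}$ is determined by $\lambda$ and the element $\xi_\varphi\in U^+\otimes\mathbb Q(q)$ that represents $x\mapsto\varphi(x1_\lambda)$ under Drinfeld's pairing. Since this is a skew Hopf pairing, $\xi_{\varphi\varphi'}\doteq\xi_{\varphi'}\xi_\varphi$. By Lemma 2(a), $\varphi*\varphi'\doteq\varphi'\varphi$. The dual basis statement in (Q1) now shows that $[\mathbf a,0,0]$ is, up to $\doteq$, the ordered monomial in the $Y^-_\beta$. The same argument, with Lemma 2(b), applies to $[0,0,\mathbf b]$. This proves (3). ∎

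### 4.3. The quantum Frobenius map

Put $Q^*=\sum_i\mathbb Z\ell_i\alpha_i$. It lies in $X^*$ and is therefore $W$-stable. Hence, for a root $\beta$, we have $a\beta\in Q^*$ if and only if $\ell_\beta\mid a$. We quote one more theorem.

**(Q5)** Let $\dot U_{\mathbb C}$ be the specialization of $\dot U$ at $\epsilon$. Let $\dot U^*$ be the modified quantum group, at the quasi-classical parameters $\pm1$, with weight lattice $X^*$ and positive roots $\ell_\beta\beta$. There is an algebra surjection $\mathrm{Fr}:\dot U_{\mathbb C}\to\dot U^*$. It sends $E_i^{(a)}1_\mu$ to $E_i^{(a/\ell_i)}1_\mu$ if $\ell_i\mid a$ and $\mu\in X^*$, and to $0$ otherwise. It acts in the same way on the $F_i^{(a)}1_\mu$.

This is [L2, Thm 35.1.9]. The standing hypothesis there omits $\ell=2$ in non-simply-laced types and $\ell=3$ in type $G_2$. For the Frobenius map at arbitrary roots of unity, including these, see [Le, Ne].

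Call $(\mathbf a,\mu,\mathbf b)$ *divisible* if $\mu\in X^*$ and $\ell_\beta$ divides $a_\beta$ and $b_\beta$ for all $\beta$. Put $z^\pm_\beta=(Y^\pm_\beta)^{*\ell_\beta}\in B'$.

**Lemma 5.**

* *(a) For $\lambda\in X^*$, the element $D_\lambda$ is central in $B'$. Each $z^\pm_\beta$ commutes up to sign with every homogeneous element of $B'$.*
* *(b) If $\gamma,\delta\in X^*$ are $W$-conjugate, then $\Delta_{\gamma,\delta}\in B_\epsilon$ is a linear combination of forms $[\mathbf a,\mu,\mathbf b]$ with divisible indices.*

*Proof.* We may work over $\mathbb C$. Since $\dot U^*$ is graded by $Q^*$, the map $\mathrm{Fr}$ kills every element whose weight is not in $Q^*$. So it kills every $P(\mathbf a,\mu,\mathbf b)$ with non-divisible index.

For $\mu\in X^*$, it maps $U^-_{-\nu}1_\mu U^+_{\nu'}$ onto the corresponding summand of $\dot U^*$. By the PBW theorem, the dimension of that summand is the number of divisible triples $(\mathbf a,\mu,\mathbf b)$ with $|\mathbf a|=\nu$ and $|\mathbf b|=\nu'$. So the non-divisible $P(\mathbf a,\mu,\mathbf b)$ span $\ker\mathrm{Fr}$. Consequently, an element of $\mathcal G$ vanishes on the two-sided ideal $\ker\mathrm{Fr}$ exactly when it is a combination of divisible forms.

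(b) Let $\lambda\in X^*$ be the dominant conjugate of $\gamma$. Then $D_\lambda=[0,\lambda,0]$ vanishes on $\ker\mathrm{Fr}$. There are $u',u''\in\dot U$ with $\Delta_{\gamma,\delta}(u)=D_\lambda(u'uu'')$ for all $u$. So $\Delta_{\gamma,\delta}$ vanishes on $\ker\mathrm{Fr}$ too.

(a) The first claim follows from Lemma 4(a). For the second, take $\lambda\in X^*$ sufficiently dominant. By Lemma 4, $\varphi=z^\pm_\beta*D_\lambda$ lies in $B_\epsilon$ and is a multiple of a divisible form.

Write $\varphi=c_{f,v}$ with weight vectors $f,v$, and pass to the subquotient
$$M=\dot U_{\mathbb C}v\,/\,\{m\in\dot U_{\mathbb C}v:c_{f,m}=0\}.$$
It is killed by $\ker\mathrm{Fr}$. So its weights lie in $X^*$, and $E^{(a)}_\alpha,F_\alpha^{(a)}$ act by zero on $M$ and $M^*$ for $0<a<\ell_\alpha$. For $a\ge\ell_\alpha$, the scalar $\theta_{\alpha,a}$ vanishes at $\epsilon$. Thus both parts of Lemma 2 apply, and for homogeneous $\psi$ they give
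$$\varphi*\psi=\epsilon^{-(\operatorname{wt}v,\deg\psi)}\psi\varphi,\qquad\psi*\varphi=\epsilon^{-(\operatorname{wt}f,\deg\psi)}\psi\varphi .$$
Both scalars are signs. ∎

By Lemma 5(a) and (3), the ideal of $B'$ generated by $z^-_\beta$ is spanned by the forms with $a_\beta\ge\ell_\beta$. The ideal generated by $z_\beta^+$ is spanned by those with $b_\beta\ge\ell_\beta$.

### 4.4. Triangularity

Write $\alpha\prec\beta$ if $(m(\alpha),\operatorname{ht}(\ell_\alpha\alpha))$ is lexicographically smaller than $(m(\beta),\operatorname{ht}(\ell_\beta\beta))$.

**Lemma 6.** *Modulo the ideal of $B'$ generated by all $z_\alpha^-,z_\alpha^+$ with $\alpha\prec\beta$, the element $(x^\pm_\beta)^{*\ell_\beta}$ equals $z^\pm_\beta$ times a unit. Hence the $(x_\beta^\pm)^{*\ell_\beta}$ generate the same ideal of $B'$ as the $z^\pm_\beta$.*

*Proof.* For choice (I), $x^\pm_\beta=Y^\pm_\beta*D_\lambda$, and the claim follows from Lemma 4(a).

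For choice (II), put $\gamma=\delta-\beta=s_\beta\delta$ and $s=\ell_\beta$. By adaptedness, Lemma 3 applies and gives
$$(x^-_\beta)^{*s}\doteq\Delta_{s\gamma,s\delta},\qquad(x^+_\beta)^{*s}\doteq\Delta_{s\delta,s\gamma}.$$
By Lemma 5(b), only divisible forms occur in these two elements.

Suppose $[\mathbf a,\mu,\mathbf b]$ occurs in $\Delta_{s\gamma,s\delta}$. This means that $v^*_{s\gamma}(F^{(\mathbf a)}1_\mu E^{(\mathbf b)}v_{s\delta})\ne0$.

* Suppose $\mathbf b\neq0$. The rightmost nontrivial factor $E_\alpha^{(b_\alpha)}$ does not kill $v_{s\delta}$, so $(\alpha,\delta)<0$. By adaptedness, $\alpha\prec\beta$. By divisibility, $b_\alpha\ge\ell_\alpha$. So the form lies in the ideal generated by $z^+_\alpha$.
* Suppose $\mathbf b=0$. Then $\mu=s\delta$ and $|\mathbf a|=s\beta$. Some $\alpha$ with $a_\alpha>0$ has $m(\alpha)=m(\beta)$, and divisibility gives $a_\alpha\ge\ell_\alpha$. Hence $\operatorname{ht}(\ell_\alpha\alpha)\le\operatorname{ht}(s\beta)$, with equality only if $\mathbf a=s\mathbf e_\beta$. Apart from that case, $\alpha\prec\beta$ and the form lies in the ideal generated by $z^-_\alpha$.

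So only $[s\mathbf e_\beta,s\delta,0]\doteq z^-_\beta*D_{s\delta}$ remains.

For $\Delta_{s\delta,s\gamma}$, exchange the roles of $\mathbf a$ and $\mathbf b$. If $\mathbf a\ne0$ and $F_\alpha^{(a_\alpha)}$ is the leftmost nontrivial factor, then $s\delta+a_\alpha\alpha$ is a weight, so $(\alpha,\delta)<0$. The case $\mathbf a=0$ is as above. So only $[0,s\delta,s\mathbf e_\beta]\doteq z^+_\beta*D_{s\delta}$ remains.

Up to $\doteq$, the two remaining coefficients are the scalars $c,c'\in\mathcal A$ defined by
$$F_\beta^{(s)}v_{s\delta}=c\,v_{s\gamma},\qquad E^{(s)}_\beta v_{s\gamma}=c'\,v_{s\delta}.$$
We have $E_\beta v_{s\delta}=0$ and $\langle s\delta,\beta^\vee\rangle=s$. The $\mathfrak{sl}_2$ relations then give $E_\beta^{(s)}F_\beta^{(s)}v_{s\delta}=v_{s\delta}$. So $cc'=1$, and both are units.

The last assertion follows by induction along $\prec$. ∎

### 4.5. Conclusion

**Parts 1 and 2.** Let $I'\subset B'$ be the ideal generated by the $z^\pm_\beta$ and by the $D_\lambda-1$ for $\lambda\in\Lambda$. By Lemmas 4 and 5, it is spanned by

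* the forms $[\mathbf a,\mu,\mathbf b]$ with some $a_\beta\ge\ell_\beta$ or some $b_\beta\ge\ell_\beta$, and
* the differences $[\mathbf a,\mu+\lambda,\mathbf b]-[\mathbf a,\mu,\mathbf b]$ with $\lambda\in\Lambda$.

So $I'$ is the kernel of the surjective evaluation map $\mathcal G\to\operatorname{Hom}_\Bbbk(\mathfrak u_\Lambda,\Bbbk)$. In particular $I=B_\epsilon\cap I'$.

Let $J\subset B_\epsilon$ be the ideal generated by the elements in part 1. By Lemma 6, $J$ generates the ideal $I'$ of $B'$.

The weight $\kappa=\sum_j\lambda_j$ is strictly dominant, and $D_\kappa\equiv1$ modulo $J$. For $\mu\in X_+$ and large $N$, the weight $N\kappa-\mu$ is dominant, and $D_{N\kappa-\mu}$ is inverse to $D_\mu$ modulo $J$. So localization does not change $B_\epsilon/J$, and the natural map
$$B_\epsilon/J\longrightarrow B'/I'=\operatorname{Hom}_\Bbbk(\mathfrak u_\Lambda,\Bbbk)$$
is an isomorphism. Hence $J=I$. The rank and the basis follow from (3) and Lemma 4(a).

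**Part 3.** Work over $\mathbb C$. Let $Z\subset B'$ be the subalgebra generated by the $z^\pm_\beta$ and the $D_\lambda$ with $\lambda\in\Lambda$. By (3) and Lemma 5, $Z$ is a skew polynomial ring in the $z_\beta^\pm$ over the central subring $\mathbb C[\Lambda]$. By the same results, $B'$ is a free right $Z$-module.

Let $\mathfrak n\subset Z$ be the ideal generated by the $z^\pm_\beta$ and the $D_\lambda-1$. Then
$$\dim\mathfrak n/\mathfrak n^2=2|\Phi_+|+\operatorname{rank}X=\dim G,\qquad I'=B'\mathfrak n\cong B'\otimes_Z\mathfrak n .$$

The counit $c_{f,v}\mapsto f(v)$ is a character of $B_\epsilon$. It sends each $D_\lambda$ to $1$, so it extends to $B'$. Its kernel $\mathfrak m$ is a homogeneous ideal containing $\mathfrak n$. Lemma 5(a) gives $I'\mathfrak m=\mathfrak mI'$. Therefore
$$I'/(\mathfrak mI'+I'\mathfrak m)=(B'/\mathfrak m)\otimes_Z\mathfrak n=\mathfrak n/\mathfrak n^2 .$$
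Any set generating $I$ as a two-sided ideal also generates $I'$, and so spans this quotient. It therefore has at least $\dim G$ elements. ∎

## 5. Proofs of the corollaries

**Corollary C.** The weight $\omega_i$ is adapted to $\beta$ exactly when $\alpha_i^\vee$ has coefficient $1$ in $\beta^\vee$ and $\ell_i\mid\ell_\beta$. The tables of irreducible root systems show two things.

* Every positive root has a coefficient $1$, except the highest root in types $E_8,F_4,G_2$.
* In a non-simply-laced system, every short positive root has coefficient $1$ at some short simple root, except the highest short root in types $F_4,G_2$.

Apply these facts to $\beta^\vee$ in the dual root system. If $(\beta,\beta)=2$, then $\ell_\beta=\ell$ is divisible by every $\ell_i$, and the first fact supplies $i$. Otherwise $\beta^\vee$ is short, and the second fact supplies $i$ with $\ell_i=\ell_\beta$. In both cases the exceptions are dominant roots. Now combine Theorems A and B, using $D_{n_i\omega_i}=D_{\omega_i}^{*n_i}$. ∎

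**Corollary D.** Each positive root can be written uniquely as $\beta=\varepsilon_i-\varepsilon_j$ with $i<j$ in the stated range, and then $i\le n$. We check that $\delta=\varepsilon_i$ is adapted to $\beta$.

We have $\langle\varepsilon_i,\beta^\vee\rangle=1$ and $\ell_\beta=\ell$, so condition 1 holds. The positive roots with $(\alpha,\varepsilon_i)<0$ are the roots $\alpha=\varepsilon_h-\varepsilon_i$ with $h<i$. They satisfy $m(\alpha)=h<i\le m(\beta)$. They also satisfy $(\alpha,\varepsilon_j)\ge0$ unless $\varepsilon_j=-\varepsilon_h$, and that would force $i+j>2n+1$. So condition 2 holds.

Apply Theorem B with the dominant basis $N(\varepsilon_1+\dots+\varepsilon_k)$, $1\le k\le n$, of $\Lambda$. ∎
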